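\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\P{{\bf P}}
\def\C{{\bf C}}
\def\Q{{\bf Q}}
\def\F{{\bf F}}
\def\O{{\mathcal O}}
\def\ff{{\mathfrak f}}
\DeclareMathOperator{\gon}{gon}

\begin{document}

\title{Base points of rational surfaces in very general hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rational surfaces of arbitrary degree in a very general hypersurface $X\subset\P^n$ of degree $d\geq 1000\sqrt n$. Put $M=n^{d/(100\sqrt n)}$. We show that a rational map from the plane onto a surface in $X$ has at least $M$ base points, one of which has multiplicity at least $M$. We deduce that for every $e$, a nonconstant family over $\P^1$ of generically smooth degree $e$ rational curves in $X$ has a member all of whose components have degree at most $e-M$. We also show that every curve in the Fano scheme of lines of $X$ has gonality greater than $M^{10}$. The range of $d$ is optimal up to the constant.
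\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex unless stated otherwise. For a hypersurface $X\subset\P^n$ of degree $d$, write $R_e(X)$ for the space of smooth degree $e$ rational curves in $X$, and $\overline{\mathcal M}_e(X)$ for the Kontsevich stack of genus zero stable maps of degree $e$. Beheshti and Riedl \cite{BR1} ask when $R_e(X)$ contains a rational curve, for $X$ very general. Behind their question lies the following conjecture; see also \cite{BS}.

\begin{conjecture}\label{conj}
If $n\geq 5$ and $X\subset \P^n$ is very general of degree $n$, then rational surfaces do not cover $X$.
\end{conjecture}

Such an $X$ would be rationally connected but not unirational. The main difficulty is that nothing bounds the degree of the surfaces to be excluded. The same difficulty occurs for conic bundles, where rational multisections of degree two were excluded only recently \cite{DJR}.

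Riedl and Yang \cite{RY} show that the Fano scheme of lines $R_1(X)$ contains no rational curve when $d$ is larger than about $\sqrt{6n}$. Beheshti and Riedl \cite{BR1} prove the same for $R_e(X)$ when $e$ is less than about $d/\sqrt n$. The closest earlier work is their sequel \cite{BR2}, which treats generically finite morphisms from rational surfaces $S$ to $X$ when $d$ lies between about $0.88n$ and $n$. They exclude the surfaces of a fixed family whose dimension is at most a certain linear function of $n$. For fixed $\alpha$ and large $n$, they also exclude surfaces with $H\cdot K_S\leq\alpha H^2$, where $H$ is the hyperplane class. As they point out, $H\cdot K_S/H^2$ is unbounded already for linear systems of plane curves with simple base points.

We prove restrictions which assume nothing about the degree of the surface, the ratio $H\cdot K_S/H^2$, or the position of the base points. Except in Proposition \ref{intro-genus}, we assume
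\begin{equation}\label{range}
1000\sqrt n\leq d\leq 2n,\qquad\text{and we set}\qquad M=n^{d/(100\sqrt n)}.
\end{equation}
The upper bound is harmless, since for $d>2n$ a very general $X$ contains no rational curves \cite{Cl}. The lower bound is optimal up to the constant, since every hypersurface with $d\geq3$ and $\binom{d+2}{2}\leq 3(n-2)$ contains a plane.

\begin{theorem}\label{intro-main}
Let $X\subset\P^n$ be very general of degree $d$, and let $Y$ be $\P^2$ or a Hirzebruch surface. Then every rational map $Y\dashrightarrow X$ with two-dimensional image has at least $M$ base points, counting infinitely near ones, and has a base point of multiplicity at least $M$.
\end{theorem}

Thus $X$ receives no such map with an arbitrary number of base points of multiplicity less than $M$, and none with fewer than $M$ base points of arbitrary multiplicity. For $d=n$ we have $M=n^{\sqrt n/100}$.

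\begin{corollary}\label{intro-cor}
Let $X\subset \P^n$ be very general of degree $d$.
\begin{enumerate}
\item[(a)] Let $e$ be arbitrary, and let $\P^1\to\overline{\mathcal M}_e(X)$ be a nonconstant morphism whose image meets $R_e(X)$. Then the image contains a stable map all of whose components have degree at most $e-M$.
\item[(b)] Suppose that forms with no common factor define a map $\P^N\dashrightarrow X$ whose image has dimension at least two, for instance a unirational parametrization. Then the forms all vanish to order at least $M$ along some subvariety of codimension two.
\end{enumerate}
\end{corollary}

We do not prove Conjecture \ref{conj}. Maps with both many base points and base points of very high multiplicity are not excluded, and for $d=n$ our hypothesis requires $n\geq10^6$. We have not tried to optimize the constants.

In Section 3, we prove the following result, which is also a step toward Theorem \ref{intro-main}. For $e=1$ it replaces the bound of \cite{BR1}, which is quadratic in $d$.

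\begin{theorem}\label{intro-gonal}
If $X\subset\P^n$ is very general of degree $d$, then every irreducible curve in $R_e(X)$ has gonality greater than $M^{10}/e$. In particular, $R_e(X)$ contains no rational curve for $e\leq M^{10}$.
\end{theorem}

Both theorems rest on an estimate proved in Section 2. A simpler form of the argument gives the following, which extends the bound on $H\cdot K_S$ in \cite{BR2} to all surfaces and all degrees.

\begin{proposition}\label{intro-genus}
Let $X\subset\P^n$ be very general of any degree $d$. If $S\to X$ is a morphism from a smooth projective surface with two-dimensional image, then
\[ H\cdot K_S\geq \Big(\frac{d+2}{\sqrt n}-7\Big)H^2. \]
\end{proposition}

Differentiating a subvariety with respect to the coefficients of $X$ is the method of Clemens, Ein and Voisin \cite{Cl,Ein,V}. Frobenius pullback was brought into this problem in \cite[Section 3]{BR2}, for a fixed surface. When the base points move with $X$, the derivatives acquire poles along the exceptional curves, and the degree of these poles is not bounded by any multiple of $H^2$. Our main point is that auxiliary equations confine the poles to a few directions, whose contribution can be measured on rational curves that miss the poles. In Section 4 we combine the resulting estimate with subadjunction and a height bound over $\C(t)$ to prove Theorem \ref{intro-main}.

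\section{Surfaces in a very general hypersurface}

We begin by fixing notation. From now on $X=V(F)$, where the coefficients of $F$ are algebraically independent over $\Q$. This is all we use of the words ``very general''. Let $f:S\to X$ be a morphism from a smooth projective surface with two-dimensional image. After a general change of coordinates in $GL_{n+1}(\Q)$, we may assume that $f(S)$ misses $V(x_0,x_1,x_2)$. Let $H$ be the pullback of the hyperplane $V(x_0)$, and put
\[ \xi_i=f^*(x_i/x_0),\qquad \xi=(\xi_1,\dots,\xi_n). \]
We identify forms of degree $d$ with polynomials of degree at most $d$ in $n$ variables. For a divisor $B$ on $S$, we view $H^0(B)$ as a subspace of $\C(S)$. Restricting repeatedly to an integral member of $|H|$ gives
\begin{equation}\label{h0}
h^0(B)\leq\sum_{0\leq j\leq B\cdot H/H^2}(B\cdot H-jH^2+1).
\end{equation}

By a \emph{moving curve} we mean a general member $C$ of a family of integral curves covering a dense subset of $S$. Note that $H\cdot C>0$. If $\rho:S\to Y$ is a generically finite morphism to a smooth surface, $K_{S/Y}$ denotes its ramification divisor. Finally, (\ref{range}) implies $n\geq 250000$ and $M\geq n^{10}$, which we use freely.

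This section is devoted to the following estimate. The map $\rho$ in its statement need not be defined over $\overline\Q$.

\begin{proposition}\label{key}
Assume (\ref{range}) and let $c=\lceil d/(2\sqrt n)\rceil$. Let $Y$ be a smooth projective surface and $D\geq0$ a divisor on $Y$, both defined over $\overline\Q$. Let $\rho:S\to Y$ be a generically finite morphism such that
\[ H\cdot\rho^*D\leq H^2\qquad\text{and}\qquad K_{S/Y}\cdot C\leq 2H\cdot C \]
for some moving curve $C$. Let $\mathcal V\subset\C(S)$ be the space of functions $P(\xi)$, where $P$ is a polynomial of degree at most $c$ with coefficients in $H^0(Y,D)$. Then
\[ \dim\mathcal V\geq M^{12}\,h^0(Y,D)\qquad\text{and}\qquad h^0(Y,D)\leq H^2/M^{10}. \]
\end{proposition}

We need two lemmas, neither of which uses (\ref{range}). Write $F=\sum a_Ix^I$, and choose derivations $\partial_I$ of the field $\C$ with $\partial_I(a_J)=\delta_{IJ}$. For a polynomial $G=\sum g_Ix^I$ of degree at most $d$, put $\partial_G=\sum g_I\partial_I$. This depends linearly on $G$, and applying it to the coefficients of $F$ gives $G$.

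Let $\rho:S\to Y$ be a generically finite morphism to a smooth projective surface, and let $D$ be a divisor on $Y$. Suppose $Y$ and $D$ are defined over an algebraically closed subfield $\Bbbk\subset\C$ on which $\partial_G$ vanishes. Then $\partial_G$ extends uniquely to a derivation of $\C(Y)$ that kills $\Bbbk(Y)$, and this extension preserves $H^0(Y,D)$. It extends uniquely from $\C(Y)$ to the finite extension $\C(S)$. If $P$ is a polynomial with coefficients in $H^0(Y,D)$, we write $P^G$ for the result of applying $\partial_G$ to its coefficients.

\begin{lemma}\label{derive}
In this situation, $\partial_G\xi_i\in H^0(K_{S/Y}+2H)$ for all $i$. Moreover,
\[ \nabla F(\xi)\cdot\partial_G\xi=-G(\xi), \]
and $\nabla P(\xi)\cdot\partial_G\xi=-P^G(\xi)$ whenever $P(\xi)=0$.
\end{lemma}

\begin{proof}
The two identities come from applying $\partial_G$ to $F(\xi)=0$ and $P(\xi)=0$.

Let $V\subset S$ be a small affine open set, mapping into an open set of $Y$ with \'etale coordinates $y_1,y_2$ defined over $\Bbbk$. Since $V$ is smooth over $\C$, the derivation $\partial_G$ of $\C$ extends to some derivation $\partial'$ of $\O(V)$. The difference $\partial_G-\partial'$ kills $\C$, so it is a rational vector field. Its values on $y_1$ and $y_2$ are the regular functions $-\partial'y_1$ and $-\partial'y_2$. By Cramer's rule, it becomes regular after multiplication by the Jacobian determinant $w$ of $(y_1,y_2)$, which is a local equation of $K_{S/Y}$. Hence $w\partial_G$ preserves $\O(V)$. Trivializing $f^*\O(1)$ on $V$, we find that
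\[ wx_0^2\,\partial_G\xi_i=x_0\,w\partial_Gx_i-x_i\,w\partial_Gx_0 \]
is regular.
\end{proof}

The second lemma is a dimension count in characteristic $p$. It puts no bound on $H\cdot B_2$, and this is what allows us to ignore poles along exceptional curves. Its first step is the pigeonhole argument familiar from the tight closure proof of the Brian\c con--Skoda theorem \cite{HH}.

\begin{lemma}\label{frobenius}
Let $B_1,B_2$ be effective divisors and $C$ a moving curve on $S$, with
\[ B_1\cdot H\leq\alpha H^2\qquad\text{and}\qquad B_2\cdot C\leq\beta H\cdot C. \]
Let $a_1,\dots,a_l,b_1,\dots,b_k\in\C(S)$. Suppose that every monomial of degree at most $t$ in $\xi_1,\xi_2$ lies in
\[ \sum_{i=1}^l a_iH^0(B_1)+\sum_{j=1}^k b_jH^0(B_2). \]
Then
\[ (t+2)^2\leq l(\alpha+2)^2+2k(\beta+2)(t+2). \]
\end{lemma}

\begin{proof}
For each such monomial $\mu$, choose an expression
\begin{equation}\label{expression}
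\mu=\sum_i a_iu_{i\mu}+\sum_j b_jv_{j\mu},\qquad u_{i\mu}\in H^0(B_1),\quad v_{j\mu}\in H^0(B_2).
\end{equation}
The surface, the divisors, the family of curves and these finitely many identities are defined over a finitely generated subring of $\C$. Reducing modulo a general maximal ideal, we may assume that the ground field is algebraically closed of characteristic $p>0$. The intersection numbers do not change. The sections $x_0,x_1,x_2$ still have no common zero, $|H|$ still has an integral member, and the family still consists of integral curves covering a dense subset.

The ring $\bigoplus_{s\geq0}H^0(sH)$ is a finite module over the polynomial ring in $x_0,x_1,x_2$. Say it is generated in degrees at most $s_0$. Let $q$ be a power of $p$, and put
\[ s=(t+2)q+s_0,\qquad s'=2q+s_0. \]
If $e_0+e_1+e_2\geq(t+2)q$, then $\sum\lfloor e_i/q\rfloor\geq t$. So a monomial in $x_0,x_1,x_2$ of degree at least $(t+2)q$ is divisible by the $q$-th power of a monomial of degree $t$. It follows that the map
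\[ \Theta:\bigoplus_\mu H^0(s'H)\to H^0(sH),\qquad \varphi=(\varphi_\mu)\mapsto\sum_\mu\varphi_\mu\mu^q \]
is surjective. Raising (\ref{expression}) to the $q$-th power gives
\[ \Theta(\varphi)=\sum_i a_i^qU_i(\varphi)+\sum_j b_j^qV_j(\varphi), \]
where
\[ U_i(\varphi)=\sum_\mu\varphi_\mu u_{i\mu}^q\in H^0(qB_1+s'H),\quad V_j(\varphi)=\sum_\mu\varphi_\mu v_{j\mu}^q\in H^0(qB_2+s'H). \]

Let $N=\lfloor sH^2/(H\cdot C)\rfloor+1$. Choose distinct members $C_1,\dots,C_N$ of the family, none of them a component of $H$, of $B_2$, or of the polar divisor of any $b_j$. Suppose that every $U_i(\varphi)$ is zero and that every $V_j(\varphi)$ vanishes on $C_1,\dots,C_N$. Then $\Theta(\varphi)$ vanishes on these curves. Since $H$ is nef and $H\cdot(sH-NC)<0$, this forces $\Theta(\varphi)=0$. Counting linear conditions, we get
\[ h^0(sH)\leq l\,h^0(qB_1+s'H)+kN\big((qB_2+s'H)\cdot C+1\big). \]
The left side is $\frac12(t+2)^2q^2H^2+O(q)$. By (\ref{h0}), the right side is at most
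\[ \Big(\tfrac12\,l(\alpha+2)^2+k(\beta+2)(t+2)\Big)q^2H^2+O(q). \]
Now let $q$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{intro-genus}]
Let $\rho=(x_0:x_1:x_2):S\to\P^2$, so that $K_{S/\P^2}\sim K_S+3H$. Every derivation vanishes on $\overline\Q$, so Lemma \ref{derive} applies to every $G$. Letting $G$ run over the monomials in the first two variables, we obtain the hypothesis of Lemma \ref{frobenius} with $t=d$, $l=n$, $k=0$ and $B_1=K_{S/\P^2}+2H$. Hence $d+2\leq\sqrt n\,(H\cdot K_S/H^2+7)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $k=\lceil d/24\rceil$. Then $k/c\geq\sqrt n/13\geq n^{1/4}$, so
\[ \binom{c+k}{k}\geq (k/c)^c\geq n^{d/(8\sqrt n)}\geq M^{12}. \]
Suppose that $\dim\mathcal V<\binom{c+k}{k}h^0(Y,D)$. Call a polynomial $P$ of degree at most $c$ with coefficients in $H^0(Y,D)$ a \emph{relation} if $P(\xi)=0$. By our supposition, for any $k$ of the $n$ variables there is a nonzero relation involving only those variables. Take one of least degree. Its degree is positive because $\rho$ is dominant. So one of its partial derivatives is a nonzero polynomial, and by minimality this is not a relation. Thus $\nabla P(\xi)\neq0$.

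Let $\Lambda\subset\C(S)^n$ be the $\C(S)$-span of the vectors $\nabla P(\xi)$, as $P$ runs over all relations. We have just shown that $\Lambda$ meets every $k$-dimensional coordinate subspace nontrivially. Choose standard basis vectors $\mathbf e_j$, $j\in J$, spanning a complement to $\Lambda$. Then $|J|\leq k-1<d/24$, and we can write
\[ \nabla F(\xi)=\sum_{i=1}^l a_i\nabla P_i(\xi)+\sum_{j\in J}b_j\mathbf e_j \]
with $l\leq n$, $a_i,b_j\in\C(S)$, and relations $P_i$. Pairing with $\partial_G\xi$ and using Lemma \ref{derive}, we find that for every $G$ of degree at most $d$,
\[ G(\xi)=\sum_{i=1}^l a_iP_i^G(\xi)-\sum_{j\in J}b_j\,\partial_G\xi_j. \]
Here $P_i^G(\xi)\in H^0(cH+\rho^*D)$ and $\partial_G\xi_j\in H^0(K_{S/Y}+2H)$, while the $a_i$ and $b_j$ do not depend on $G$. So Lemma \ref{frobenius} applies with $t=d$, $\alpha=c+1$ and $\beta=4$. It gives
\[ (d+2)^2\leq n(c+3)^2+12|J|(d+2)\leq 0.26\,d^2+\tfrac12d(d+2), \]
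which is false. This proves the first inequality.

Since $\mathcal V\subset H^0(cH+\rho^*D)$, (\ref{h0}) gives $\dim\mathcal V\leq(c+2)^2H^2\leq MH^2$. The second inequality follows.
\end{proof}

\section{Gonality of curves in $R_e(X)$}

We assume (\ref{range}) for the rest of the paper. Here we prove Theorem \ref{intro-gonal}, in a form that allows the genus one fibers needed in Section 4.

\begin{theorem}\label{pencil}
Let $f:S\to X$ be as in Section 2, and let $\pi:S\to B$ be a morphism onto a smooth curve. Suppose a general fiber $C$ of $\pi$ is connected of genus at most one. Then
\[ \gon(B)\,(H\cdot C)>M^{10}. \]
\end{theorem}

\begin{proof}
Put $e=H\cdot C$ and $\gamma=\gon(B)$. Composing $\pi$ with a degree $\gamma$ map gives a morphism $\rho_1:S\to\P^1$. A general pencil of hyperplanes gives a map $\rho_2:S\dashrightarrow\P^1$ of degree $e$ on $C$. After blowing up $S$, which changes neither $e$ nor $H^2$, we get a generically finite morphism
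\[ \rho=(\rho_1,\rho_2):S\to Y=\P^1\times\P^1. \]
It satisfies $K_{S/Y}\cdot C=2g(C)-2+2e\leq 2e$.

Let $b=\lfloor H^2/(\gamma e)\rfloor$ and $D=b\,(\{\infty\}\times\P^1)$. Then $H\cdot\rho^*D=b\gamma e\leq H^2$, so Proposition \ref{key} gives
\[ \frac{H^2}{\gamma e}<b+1=h^0(Y,D)\leq\frac{H^2}{M^{10}}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-gonal}]
The curves parametrized by an irreducible curve in $R_e(X)$ sweep out a surface in $X$. Apply Theorem \ref{pencil} to a smooth projective model of their total space.
\end{proof}

\section{Base points}

Let $Y$ be $\P^2$ or a Hirzebruch surface $\F_j$, and let $\phi:Y\dashrightarrow X$ have two-dimensional image. Let $A$ be the class of the linear system without fixed components that defines $\phi$. Let $\rho:S\to Y$ be the blowup of its $r$ base points, infinitely near ones included, and let $f=\phi\circ\rho$. If $m_i$ are the multiplicities and $E_i$ the total transforms of the exceptional curves, then $H\sim\rho^*A-\sum m_iE_i$. Thus
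\begin{equation}\label{numerics}
H^2=A^2-\sum m_i^2,\qquad H\cdot K_S=A\cdot K_Y+\sum m_i,
\end{equation}
and $H\cdot\rho^*D=A\cdot D$ for every divisor $D$ on $Y$. We will prove the following.

\begin{theorem}\label{main}
With this notation,
\begin{enumerate}
\item[(a)] $r\geq M^{11}$,
\item[(b)] $H^2\leq 8A^2/M^{10}$,
\item[(c)] $\sum m_i\leq A^2/(2M)$.
\end{enumerate}
\end{theorem}

This implies Theorem \ref{intro-main}. Indeed, (b) and (\ref{numerics}) give $\sum m_i^2\geq A^2/2$, and then (c) gives $\max m_i\geq M$.

Parts (a) and (b) come from Section 2. For (c), we use (b) to find equations of small degree for the graph of $\phi$. If the graph is a component of their zero locus, we get an upper bound for $H\cdot K_S$. Otherwise it lies in a threefold fibered in curves of small degree, and we show that this contradicts Theorem \ref{pencil}.

We start with two lemmas which do not involve $X$. The first is a weak form of Kawamata's subadjunction \cite{Ka}. We deduce it from Kawamata--Viehweg vanishing and its relative version \cite[Section 9.1.C]{L}.

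\begin{lemma}\label{subadjunction}
Let $W$ be a smooth projective variety of dimension $w\geq3$, and let $N$ be an ample divisor on $W$. Suppose that an irreducible curve $\Gamma$ of geometric genus $g$ is a component of the base locus of a linear subsystem of $|N|$. Then
\[ g-1\leq(K_W+wN)\cdot\Gamma. \]
\end{lemma}

\begin{proof}
Let $\pi:W'\to W$ be a log resolution of the base ideal which dominates the blowup of $\Gamma$. Let $\Delta$ be the fixed divisor, so that $\pi^*N-\Delta$ is free. Choose an effective exceptional $\Q$-divisor $\Delta'$, with coefficients less than one, such that $\pi^*N-\Delta'$ is ample.

A component $E$ of $\Delta$ whose image contains $\Gamma$ has image equal to $\Gamma$, and so is exceptional. For each such $E$, consider the positive number
\[ \frac{1+\operatorname{ord}_EK_{W'/W}-\operatorname{ord}_E\Delta'}{\operatorname{ord}_E\Delta}. \]
Perturbing $\Delta'$, we may assume that these numbers are distinct. Let $\gamma$ be the smallest, and let $E$ now be the component attaining it. The exceptional divisor of the blowup of $\Gamma$ shows that $\gamma\leq w-1$. Hence
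\[ \Xi=w\pi^*N-\gamma\Delta-\Delta' \]
is ample.

Put $Z=E+K_{W'/W}-\lfloor\gamma\Delta+\Delta'\rfloor$. Its coefficient is zero along $E$, nonnegative along every divisor whose image contains $\Gamma$, and nonpositive along every nonexceptional divisor. So $\mathcal I=\pi_*\O(Z)$ is an ideal sheaf which is trivial at the generic point of $\Gamma$. With $\mathcal L=K_W+wN$, we have
\[ \pi^*\mathcal L+Z-E\sim K_{W'}+\lceil\Xi\rceil. \]
By relative vanishing, $R^1\pi_*\O(Z-E)=0$, and therefore $\pi_*\O_E(Z)=\mathcal I\cdot\O_\Gamma$. The map $E\to\Gamma$ factors through the normalization $\tilde\Gamma$. It follows that the direct image $\mathcal F$ of $\O_E(Z)$ on $\tilde\Gamma$ is a nonzero ideal sheaf.

The fractional part of $\Xi$ does not contain $E$. So adjunction and vanishing on $E$ give $H^1(E,\pi^*\mathcal L+Z)=0$. By the Leray spectral sequence, $H^1(\tilde\Gamma,\mathcal F\otimes\mathcal L)=0$. Hence $g-1\leq\deg(\mathcal F\otimes\mathcal L)\leq\mathcal L\cdot\Gamma$.
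\end{proof}

The second lemma is an explicit case of the Mordell conjecture over $\C(t)$. The method is a standard one; compare \cite{T}. We use two known results. First, the relative canonical divisor of a relatively minimal fibration of genus at least two is nef \cite{Be}. Second, if $B$ is a reduced simple normal crossing divisor on a smooth projective surface $\Sigma'$, and $K_{\Sigma'}+B$ is nef and big, then $(K_{\Sigma'}+B)^2\leq3\chi_{\rm top}(\Sigma'\setminus B)$ \cite{Mi,Sa}.

\begin{lemma}\label{mordell}
Let $\Sigma\subset\P^1\times\P^2$ be an integral surface of bidegree $(h,\delta)$ with $h,\delta\geq1$. Suppose $\Sigma$ contains the graph $C$ of a morphism $\P^1\to\P^2$ of degree $a>80h\delta^3$. Then a general fiber of $\Sigma\to\P^1$ is irreducible of geometric genus at most one.
\end{lemma}

\begin{proof}
In this proof $H$ is the pullback of a line and $\ff$ is the class of a fiber, so that $H^2=h$ and $H\cdot\ff=\delta$ on $\Sigma$. Take a nonzero partial derivative of the equation of $\Sigma$ with respect to a coordinate of $\P^2$. It cuts out on $\Sigma$ a curve of $H$-degree $h(2\delta-1)<a$. So $\Sigma$ is smooth at the generic point of $C$, and $C$ lifts to a section of a resolution $\tilde\Sigma\to\P^1$. In particular, the fibers of $\tilde\Sigma$ are connected. Suppose that their genus $g$ is at least two. Then $\delta\geq4$ and $g\leq\delta^2/2$.

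Let $\Sigma'$ be the relatively minimal model, $C'$ the image of the section, and $\omega=K_{\Sigma'}+2\ff$. Then $\omega$ is nef. Put $\nu=\omega\cdot C'=-C'^2$. We first bound $\nu$. We have
\[ \chi(\O_{\Sigma'})\leq1+h^0(\omega_\Sigma)=1+(h-1)\binom{\delta-1}{2}\leq\frac{h\delta^2}{2} \]
and $K_{\Sigma'}^2=\omega^2-8(g-1)\geq-8g$. By Noether's formula, $\chi_{\rm top}(\Sigma')\leq6h\delta^2+8g$. Let $B$ be the union of $C'$ and three general fibers, so that $\chi_{\rm top}(B)=5-6g$. The divisor $K_{\Sigma'}+B\sim\omega+C'+\ff$ has degree one on $C'$, so it is nef. Its square is $\omega^2+\nu+4g-2>0$. Therefore
\[ \nu\leq3(6h\delta^2+14g)\leq39h\delta^2. \]

Now pull $\omega$ and $C'$ back to $\tilde\Sigma$, keeping the same names. Then $H\cdot C'\geq a$. The preimage of a general line is birational to a curve of bidegree $(h,\delta)$ in $\P^1\times\P^1$, so it has genus at most $(h-1)(\delta-1)$. By adjunction,
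\[ H\cdot\omega\leq H\cdot(K_{\tilde\Sigma}+2\ff)\leq2h\delta. \]
By the Hodge index theorem, $\|D\|^2=-D^2$ defines a seminorm on the classes with $D\cdot\ff=0$. Put $\kappa=\omega/(2g-2)$, so that $\kappa\cdot\ff=1$. Expanding the squares gives
\[ \|H-\delta C'\|^2\geq2\delta a-h,\qquad\|H-\delta\kappa\|^2\leq2h\delta^2,\qquad\|\kappa-C'\|^2\leq2\nu. \]
Since $\|D_1+D_2\|^2\leq2\|D_1\|^2+2\|D_2\|^2$, we get
\[ 2\delta a-h\leq4h\delta^2+4\delta^2\nu\leq4h\delta^2+156h\delta^4. \]
Hence $a\leq80h\delta^3$, a contradiction.
\end{proof}

Next we construct divisors on $Y$ that approximate small multiples of $A$. If $Y=\P^2$, let $L$ be the class of a line and write $A=eL$. If $Y=\F_j$, its nef cone is spanned by the fiber class $\ff$ and a section class $\sigma$ with $\sigma^2=j$. In this case let $L=\sigma+\ff$ and write $A=e\sigma+u\ff$, with $e,u\geq0$. In both cases $L$ is very ample and its general member is a smooth rational curve. The preimage of this curve in $S$ is a moving curve disjoint from $K_{S/Y}$, so Proposition \ref{key} applies to $\rho$.

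For $\eta>0$, define the class $D_\eta$ by replacing each coefficient $x$ of $A$ with $\lfloor\eta x\rfloor+1$. It is very ample, and is represented by an effective divisor defined over $\Q$.

\begin{lemma}\label{approx}
If $\eta\geq2/M^{10}$, then
\[ h^0(Y,D_\eta)>\tfrac12\eta^2A^2,\qquad D_\eta\cdot A\leq2\eta A^2,\qquad D_\eta\cdot L\leq2\eta A\cdot L. \]
\end{lemma}

\begin{proof}
The classes $D_\eta-\eta A$ and $\eta A+L-D_\eta$ are nef, and $-K_Y$ is effective. The first inequality therefore follows from Riemann--Roch. For the others, it suffices to show
\[ A\cdot L\leq2A^2/M^{10}\qquad\text{and}\qquad L^2\leq2A\cdot L/M^{10}. \]
Apply Theorem \ref{pencil} to the ruling of $\F_j$, or to a general pencil of lines in $\P^2$ after blowing up its base point. This gives $e>M^{10}$, which settles the case of $\P^2$. On $\F_0$, the other ruling also gives $u>M^{10}$. On $\F_j$ we have
\[ A^2=je^2+2eu,\qquad A\cdot L=(je+u)+e,\qquad L^2=j+2. \]
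Now $je+u\leq A^2/e$ and $L^2\leq2A\cdot L/e$. Finally, $e\leq A^2/e$ if $j\geq1$, and $e\leq A^2/u$ if $j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The surface $S$ is defined over an algebraically closed subfield $\Bbbk\subset\C$ of transcendence degree at most $2r$. So the polynomials $G$ of degree at most $d$ with $\partial_G(\Bbbk)=0$ form a subspace $U$ of codimension at most $2r$. By Proposition \ref{key} with $D=0$, there is a space $\mathcal P$ of polynomials of degree at most $c$ such that $\dim\mathcal P\geq M^{12}$ and $P\mapsto P(\xi)$ is injective on $\mathcal P$.

Suppose $r<M^{11}$. Then $2r\binom{d-c+2}{2}<M^{12}$. So there is a nonzero $P\in\mathcal P$ with $P\mu\in U$ for every monomial $\mu$ of degree at most $d-c$ in the first two variables. Apply Lemma \ref{derive} to the identity map of $S$ and to $G=P\mu$. It gives
\[ \mu(\xi)\in\sum_{i=1}^n\frac{(\partial F/\partial x_i)(\xi)}{P(\xi)}\,H^0(2H). \]
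By Lemma \ref{frobenius}, $(d-c+2)^2\leq16n$, which contradicts (\ref{range}).

\medskip
(b) Let $\eta=H^2/(2A^2)$. We must show $\eta\leq4/M^{10}$, so we may assume $\eta\geq2/M^{10}$. By Lemma \ref{approx}, $H\cdot\rho^*D_\eta\leq H^2$. Proposition \ref{key} then gives
\[ \tfrac12\eta^2A^2<h^0(Y,D_\eta)\leq\frac{H^2}{M^{10}}=\frac{2\eta A^2}{M^{10}}, \]
as required.

\medskip
(c) Put $t_0=\lceil M^{3/2}\rceil$ and $t_1=\lfloor M^5\rfloor$. Let $\Gamma_\phi\subset Y\times X$ be the closed graph of $\phi$.

\smallskip
\emph{Step 1. Let $t\in\{t_0,t_1\}$, and let $z_0,z_1,z_2$ be linear forms on $\P^n$. There is a nonzero ternary form $P$ of degree $t$, with coefficients in $H^0(Y,D_{20/t})$, such that $P(z_0,z_1,z_2)$ vanishes on $\Gamma_\phi$.}

Write $D=D_{20/t}$. By Lemma \ref{approx}, the space of such forms has dimension
\[ \binom{t+2}{2}h^0(Y,D)>100A^2. \]
Also $A\cdot D\leq40A^2/t$, and so $D^2\leq(A\cdot D)^2/A^2\leq4A^2$. The divisor $tH+\rho^*D$ is free and big, so its general member is integral. Restricting to that member and using (b), we get
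\[ h^0(tH+\rho^*D)\leq t^2H^2+2tA\cdot D+D^2+2\leq(8+80+4+2)A^2. \]
This is less than $100A^2$, so some nonzero form vanishes on $S$.

\smallskip
Let $N=D_{20/t_0}\boxtimes\O_X(t_1)$, and let $\mathcal B\subset Y\times X$ be the common zero locus of the sections of $N$ that vanish on $\Gamma_\phi$.

\smallskip
\emph{Step 2. $\Gamma_\phi$ is an irreducible component of $\mathcal B$.}

If not, there is an irreducible threefold $T$ with $\Gamma_\phi\subset T\subset\mathcal B$. Let $\ell\cong\P^1$ be a general member of $|L|$, and let $\Sigma_0$ be a component of $T\cap(\ell\times X)$ containing the graph of $\phi|_\ell$. It is a surface.

The image of $\Sigma_0$ in $X$ is also a surface. Otherwise $\Sigma_0=\ell\times\phi(\ell)$, so $\phi(y')$ lies in the fiber $T_y$ for all $y,y'\in\ell$. But a general pair of points of $Y$ lies on a general member of $|L|$, and for general $y$ the curve $T_y$ does not contain the image of $\phi$.

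Choose general linear forms $z_0,z_1,z_2$. They have no common zero on $\Sigma_0$, and they map it birationally onto a surface $\Sigma\subset\ell\times\P^2$ of some bidegree $(h,\delta)$ with $h,\delta\geq1$. This surface contains the graph of a morphism $\ell\to\P^2$ of degree $A\cdot L$.

Let $P$ be a form given by Step 1. Multiply it by $z_0^{t_1-t}$ and by a nonzero section of the nef class $D_{20/t_0}-D_{20/t}$. The product is a section of $N$ vanishing on $\Gamma_\phi$, hence on $T$. Neither multiplier vanishes identically on $T$, so $P$ does. The same remains true after dividing $P$ by the highest power of the equation of $\ell$ that divides it. Restricting to $\ell\times\P^2$ then gives a nonzero form vanishing on $\Sigma$, and so
\[ \delta\leq t\qquad\text{and}\qquad h\leq D_{20/t}\cdot L\leq 40\,(A\cdot L)/t. \]
We use the first inequality for $t=t_0$ and the second for $t=t_1$. They give
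\[ 80h\delta^3\leq\frac{3200\,t_0^3}{t_1}\,A\cdot L<A\cdot L. \]
By Lemma \ref{mordell}, a resolution of $\Sigma_0$ is fibered over $\P^1$ in connected curves of genus at most one. Their degree in $X$ is $\delta\leq t_0<M^{10}$. This contradicts Theorem \ref{pencil}.

\smallskip
\emph{Step 3. The bound on $\sum m_i$.}

Let $X'$ be a general hyperplane section of $X$. Then $W=Y\times X'$ is smooth of dimension $n$. The curve $\Gamma=\Gamma_\phi\cap W$ is the birational image of a smooth irreducible member of $|H|$, and by Step 2 it is a component of $\mathcal B\cap W$. Lemma \ref{subadjunction} gives
\[ \tfrac12(H^2+H\cdot K_S)\leq A\cdot K_Y+(d-n)H^2+n\big(t_1H^2+A\cdot D_{20/t_0}\big). \]
We have $A\cdot K_Y\leq0$ and $d-n\leq n$. Using (\ref{numerics}), part (b) and Lemma \ref{approx}, we conclude that
\[ \sum m_i\leq2n(t_1+1)H^2+\frac{80n}{t_0}A^2\leq\Big(\frac{32n}{M^5}+\frac{80n}{M^{3/2}}\Big)A^2\leq\frac{A^2}{2M}. \qedhere \]
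\end{proof}

\begin{proof}[Proof of Corollary \ref{intro-cor}]
(a) Let $S\to\P^1$ be the minimal resolution of the total space of the family. Its fibers are reduced trees of rational curves, and its image in $X$ is a surface. In each singular fiber choose a component $C_0$ of largest degree. Since $C_0$ has multiplicity one, the other components can be blown down one at a time. Doing this in every fiber gives a morphism $S\to\F_j$, and hence a map $\F_j\dashrightarrow X$.

The total transform $E_i$ of an exceptional curve is a subdivisor of a fiber, and it does not contain the chosen component $C_0$ of that fiber. So $m_i=H\cdot E_i\leq e-H\cdot C_0$. By Theorem \ref{intro-main}, some $m_i$ is at least $M$. In the corresponding fiber, every component has degree at most $e-M$.

(b) Restrict the map to a general plane. The image is still a surface, so Theorem \ref{intro-main} gives a base point of multiplicity at least $M$. Multiplicities do not increase under blowing up, so we may take this to be a point of the plane itself. As the plane is general, this is a general point of a codimension two component of the base locus, and its multiplicity is the least order of vanishing of the forms along that component.
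\end{proof}

\end{document}
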